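\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{A short proof that iwip automorphisms are detectable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theor}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\phi{\varphi}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{abstract}
We give a short proof of Kapovich's theorem that full irreducibility of an element of $\Out(F_N)$ is decidable. Beyond textbook material, the proof uses only the Bestvina--Handel train-track algorithm and Whitehead's cut-vertex lemma.
\end{abstract}

\maketitle

\section{Introduction}

A mapping class of a surface is recognized as pseudo-Anosov by the absence of periodic essential curves. In $\Out(F_N)$ the role of curves is taken by free factors. Given $\phi\in\Out(F_N)$, call an element or a subgroup of $F_N$ \emph{periodic} if some positive power of $\phi$ fixes its conjugacy class. A free factor $B$ of $F_N$ is \emph{proper} if $1\ne B\ne F_N$. One says that $\phi$ is \emph{fully irreducible}, or an \emph{iwip}, if no proper free factor is periodic. None of these notions changes when $\phi$ is replaced by a positive power. An element of $F_N$ is \emph{primitive} if it belongs to a free basis.

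This note gives a new proof of the following result of Kapovich~\cite{Ka14}.

\begin{theor}\label{thm:A}
There is an algorithm which takes as input $N\ge 2$ and $\phi\in\Out(F_N)$ and determines whether $\phi$ is an iwip.
\end{theor}

Several proofs are known. The original one combines train-tracks with Brinkmann's hyperbolization theorem, Papasoglu's test for hyperbolicity, a theorem of \cite{BFH97} on subgroups carrying a leaf of the stable lamination, the theorem of \cite{BH92} that an iwip with a nontrivial periodic element comes from a surface, and an algorithm for recognizing pseudo-Anosov maps. Clay, Mangahas and Pettet~\cite{CMP} bound the size of a periodic free factor by means of the Guirardel core. They also need a uniform bound on periods and, for factors of rank one, train-tracks, Turner's algorithm and the results of \cite{BH92} on fixed subgroups. Feighn and Handel~\cite{FH} deduce the theorem from their algorithmic construction of CTs. Francaviglia and Martino~\cite{FM} decide irreducibility through the connectivity of level sets of the displacement function on Outer space. The proof closest to ours is Kapovich's second one~\cite{Ka19}. It retains the lamination theorem and the surface theorem, and it computes all periodic indivisible Nielsen paths, using a bound on their periods from \cite{FH}.

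Of all these tools we keep only the train-track algorithm. As in \cite{Ka14}, one first reduces to the case where $\phi$ has a ``clean'' train-track representative. Three elementary arguments then finish the proof.
\begin{enumerate}
\item Every element of a periodic proper free factor is periodic. We see this by coloring the edges of a tree with the cosets of the factor (Proposition~\ref{prop:color}).
\item Every periodic element is carried by a graph of computably bounded size in which all loops are periodic. The graph is made by gluing a circuit to itself at repeated illegal turns (Proposition~\ref{prop:glue}).
\item A graph of bounded size that carries a primitive element carries one from an explicit finite list (Proposition~\ref{prop:list}).
\end{enumerate}
So it suffices to test a finite list of primitive elements for periodicity. Atoroidal and non-atoroidal automorphisms are treated together, and no surfaces, hyperbolic groups, Nielsen paths or bounds on periods appear. The gain is in the proof and not in the running time: for fixed $N$ the algorithm of \cite{Ka19} is polynomial, and ours is far slower.

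The ingredients have the following history. That a clean $\phi$ without periodic primitive elements is an iwip was shown in \cite[Theorem~1.2]{Ka19}. Our proof of (1) begins as that proof does, but the coloring replaces the lamination theorem (\cite[Proposition~2.4]{BFH97}, \cite[Proposition~4.2]{Ka14}). Statement (2) is a substitute for the graph of Nielsen paths of \cite{FH,Ka19}. The subgroup in its proof resembles the pseudo-periodic subgroups of Papin~\cite{Pa}, and loops cut out by repeated illegal turns were used by Bestvina and Feighn~\cite{BF}. Statement (3) and the idea of its proof are due to Clifford and Goldstein~\cite{CG}, in the form given by Dicks~\cite{Di}; see also \cite{As}. We include a full proof of it. For the strategy of searching among periodic elements for one that lies in a proper factor, compare \cite[Section~13]{FH} and the introduction of \cite{Pa}.

\section{Terminology for graphs and train-tracks}

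We use Stallings folds~\cite{St} and two standard properties of a free factor $B$ of $F_N$. First, $B$ is a free factor of every subgroup that contains it. Second, $B$ is malnormal: $gBg^{-1}\cap B=1$ for $g\notin B$.

\subsection{Graph-maps and axes}

All edges have length $1$, and $|\gamma|$ is the length of an edge-path $\gamma$. When counting edges we do not distinguish $e$ from $e^{-1}$. A \emph{turn} is an unordered pair $\{e,e'\}$ of oriented edges with a common origin. A path \emph{contains} this turn if it has $e^{-1}e'$ or its inverse as a subpath. A path is \emph{tight} if it has no subpath $e^{-1}e$. A \emph{circuit} is a cyclically tight closed path, read cyclically.

Let $\Gamma$ be a finite connected graph without vertices of degree one, with $\pi_1(\Gamma)$ identified with $F_N$. A \emph{topological representative} of $\phi$ is a homotopy equivalence $f:\Gamma\to\Gamma$ that induces $\phi$, sends vertices to vertices, and sends edges to tight edge-paths of positive length. We write $Df(e)$ for the first edge of $f(e)$. The $(e',e)$ entry of the \emph{transition matrix} $A(f)$ counts how often $f(e)$ crosses $e'$, in either direction. This matrix is \emph{irreducible} if each entry is positive in some positive power of it.

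Let $T$ be the universal cover of $\Gamma$, with its metric $d$ and its free action of $F_N$. Fix a lift $\tilde f:T\to T$ of $f$. There is a representative $\Phi\in\Aut(F_N)$ of $\phi$ such that
\[
\tilde f(gx)=\Phi(g)\tilde f(x)\qquad (g\in F_N,\ x\in T).
\]
Each $g\ne1$ translates along an axis in $T$. The axis covers the circuit $\gamma(g)$ that represents the conjugacy class of $g$, and $|\gamma(g)|=\min_x d(x,gx)$. There are finitely many circuits of each length. Hence $g$ is periodic if and only if the lengths $|\gamma(\Phi^n(g))|$, $n\ge 0$, are bounded.

We need Cooper's bounded cancellation lemma~\cite{Co} with an explicit constant, and recall the usual argument.

\begin{lem}\label{lem:bcc}
Put $C=\sum_e|f(e)|$, summed over the edges of $\Gamma$. For every $g\ne 1$, the map $\tilde f$ sends the axis of $g$ into the $C$-neighborhood of the axis of $\Phi(g)$.
\end{lem}

\begin{proof}
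Subdivide the domain into $C$ edges, each mapped to an edge. Then $f$ is a composition of at most $C$ folds followed by an immersion. Since $f$ is injective on $\pi_1$, each fold identifies two edges with a common origin and distinct terminal vertices. The image of a circuit under such a fold is tightened by deleting isolated subpaths $e^{-1}e$, so the image of an axis lies within distance $1$ of the new axis. Folds do not increase distances, so the total error is at most $C$.
\end{proof}

\subsection{Train-tracks}

A turn $\{e,e'\}$ is \emph{legal} if $(Df)^n(e)\ne (Df)^n(e')$ for all $n\ge0$. A path in $\Gamma$ is \emph{legal} if all its turns are, and we use the same word for lifts to $T$. We call $f$ a \emph{train-track representative} if every $f(e)$ is legal. In that case $f$ sends legal paths to legal paths, and $f^n$ is a train-track representative of $\phi^n$.

\begin{thm}[{Bestvina--Handel \cite[Theorem~1.7 and its proof]{BH92}}]\label{thm:BH}
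There is an algorithm which, given $N\ge2$ and $\phi\in\Out(F_N)$, finds either a periodic proper free factor or a train-track representative of $\phi$ with irreducible transition matrix.
\end{thm}

Let $f$ be a train-track representative. A \emph{leaf segment} is a subpath of some $f^n(e)$ with $n\ge1$, or a lift of such a subpath to $T$. Images of leaf segments under $f$ or $\tilde f$ are leaf segments. A turn is \emph{taken} if some leaf segment contains it. The taken turns can be computed, since they form the smallest $Df$-invariant set that includes the turns of the paths $f(e)$.

\begin{defn}[Clean train-track]
The \emph{Whitehead graph} of $f$ at a vertex $v$ of $\Gamma$ has a vertex for each oriented edge with origin $v$, and an edge for each taken turn at $v$. We call $f$ \emph{clean} if all its Whitehead graphs are connected and all entries of $A(f)$ are positive.
\end{defn}

Up to passing to a power, this is the definition in \cite{Ka14}. Since $\Gamma$ has at least two edges, a clean $f$ satisfies $|f(e)|\ge2$ for all $e$.

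\section{Periodic conjugacy classes}

In this section $f:\Gamma\to\Gamma$ is a train-track representative of $\phi$ with $|f(e)|\ge2$ for all $e$, and $C$ is the constant of Lemma~\ref{lem:bcc}. Let $Q$ be the number of edge-paths in $\Gamma$ of length between $1$ and $2C$, and put
\[
m(f)=2CQ^2.
\]
Fix a periodic element $g\neq 1$. Write $\gamma_n$ and $\ell_n$ for the circuit and the axis of $\Phi^n(g)$.

\begin{lem}\label{lem:legal}
All the circuits $\gamma_n$ have the same number $k\ge1$ of illegal turns, counted with multiplicity. Every legal segment of every $\ell_n$ has length at most $2C$. In particular, $|\gamma_n|\le 2C|\gamma_0|$ for all $n\ge 0$.
\end{lem}

\begin{proof}
Since $f$ preserves legal paths, the number of illegal turns of $\gamma_n$ does not increase with $n$. It is periodic in $n$, hence equal to a constant $k$. If $k=0$ then $|\gamma_n|\ge 2^n$, which is impossible. So $k\ge1$.

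There are only finitely many distinct $\gamma_n$, so there is a longest legal segment $\sigma$ among those of all the axes. Say $\sigma\subset\ell_n$. The legal segment $\tilde f(\sigma)$ has length at least $2|\sigma|$. By Lemma~\ref{lem:bcc}, at most $2C$ of its edges lie off $\ell_{n+1}$. Thus $2|\sigma|-2C\le|\sigma|$, that is, $|\sigma|\le 2C$. Finally, $|\gamma_n|\le 2Ck\le 2C|\gamma_0|$.
\end{proof}

\begin{prop}\label{prop:glue}
There is a subgroup $H\le F_N$ containing $g$ such that every element of $H$ is periodic and the image of $\ell_0$ in $T/H$ has at most $m(f)$ edges.
\end{prop}

\begin{proof}
Let $p_i$, $i\in\mathbb Z$, be the successive vertices at which $\ell_0$ makes an illegal turn, so that $gp_i=p_{i+k}$. Let $p_{i,n}$ be the center of the (possibly degenerate) tripod spanned by
\[
\tilde f^n(p_{i-1}),\qquad \tilde f^n(p_i),\qquad \tilde f^n(p_{i+1}).
\]
The closed path $f^n(\gamma_0)$ is a cyclic concatenation of $k$ legal paths, the projections of the segments $\tilde f^n[p_i,p_{i+1}]$. When we tighten it, none of these paths is cancelled completely, for otherwise $\gamma_n$ would have fewer than $k$ illegal turns. So cancellation occurs only between neighbors, and what remains of $\tilde f^n[p_i,p_{i+1}]$ is $[p_{i,n},p_{i+1,n}]$. This is a legal segment of $\ell_n$, and Lemma~\ref{lem:legal} gives
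\begin{equation}\label{eq:close}
d(p_{i,n},p_{i+1,n})\le 2C\qquad\text{for all } i\in\mathbb Z,\ n\ge0.
\end{equation}

Define
\[
H=\Bigl\{h\in F_N:\ \sup_{n\ge0}\, d\bigl(p_{0,n},\Phi^n(h)p_{0,n}\bigr)<\infty\Bigr\}.
\]
By the triangle inequality, $H$ is a subgroup. If $1\ne h\in H$, then the lengths $|\gamma(\Phi^n(h))|$ are bounded, so $h$ is periodic.

Consider the ordered triples $\tau_i=(p_{i-1},p_i,p_{i+1})$. Suppose that $h\in F_N$ and $h\tau_i=\tau_j$. Then $\Phi^n(h)p_{i,n}=p_{j,n}$ for every $n$. By \eqref{eq:close},
\[
d\bigl(p_{0,n},\Phi^n(h)p_{0,n}\bigr)\le d(p_{0,n},p_{j,n})+d(p_{i,n},p_{0,n})\le 2C(|i|+|j|),
\]
and so $h\in H$. In particular $g\in H$.

The $F_N$-orbit of $\tau_i$ is determined by the projections of $[p_{i-1},p_i]$ and $[p_i,p_{i+1}]$ to $\Gamma$. Hence the $\tau_i$ lie in at most $Q^2$ orbits of $F_N$ and, by the previous paragraph, in at most $Q^2$ orbits of $H$. The segments $[p_i,p_{i+1}]$ therefore have at most $Q^2$ distinct images in $T/H$, each with at most $2C$ edges.
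\end{proof}

\section{Whitehead graphs and deciding full irreducibility}

We start with the reduction to clean train-tracks. It is a version of the blow-up argument in \cite[Proposition~4.5]{BH92} and \cite[Proposition~4.1]{Ka14}.

\begin{prop}\label{prop:clean}
There is an algorithm which, given $N\ge2$ and $\phi\in\Out(F_N)$, either shows that $\phi$ is not an iwip or finds a clean train-track representative of a positive power of $\phi$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:BH} we may suppose that we have a train-track representative $f:\Gamma\to\Gamma$ with $A(f)$ irreducible. If every $f(e)$ is a single edge, then $f$ permutes the edges, so $\phi$ has finite order and is not an iwip. Otherwise irreducibility gives $|f^n(e)|\to\infty$ for every $e$.

An irreducible nonnegative matrix has a power which, after reordering the indices, is block diagonal with positive blocks. Find such a power of $A(f)$ by trial, and replace $f$ and $\phi$ by the corresponding powers. If $f$ is now clean, we are done. Suppose it is not. We show that $\phi$ is not an iwip.

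Take disjoint copies of the closed edges in one block, and identify the origins of $e$ and $e'$ whenever $\{e,e'\}$ is a taken turn. Call the resulting graph $\Delta$. For $e$ in the block and $n\ge 1$, the path $f^n(e)$ is a tight path in $\Delta$ that crosses every edge of $\Delta$. These paths become arbitrarily long. So $\Delta$ is connected and is not a tree. Since $Df$ preserves taken turns, $f$ induces a continuous map $\Delta\to\Delta$.

The image $\Gamma_0$ of $\Delta$ in $\Gamma$ arises from $\Delta$ by identifying vertices, and each identification adds a free factor $\mathbb Z$ to the fundamental group. Hence $B=\pi_1(\Delta)$ is a nontrivial free factor of $F_N$. As $f$ is not clean, either some vertices are identified or $\Gamma_0\ne\Gamma$. In both cases $B\neq F_N$; in the second case this is because $\Gamma$ has no vertices of degree one. Finally, $\Phi(B)$ lies in a conjugate of $B$. It is a free factor of that conjugate and has the same rank, so the two are equal. Thus $B$ is a periodic proper free factor.
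\end{proof}

\begin{prop}\label{prop:color}
Suppose that $\phi$ has a clean train-track representative $f$, and let $B$ be a periodic proper free factor. Then every element of $B$ is periodic.
\end{prop}

\begin{proof}
Let $T_B\subseteq T$ be the minimal $B$-invariant subtree. It contains the axes of all nontrivial elements of $B$, and $T_B/B$ is finite. Choose $t\ge1$ with $\Phi^t(B)$ conjugate to $B$, and suppose that $b\in B$ is not periodic.

The circuits $\gamma(\Phi^{tn}(b))$ are pairwise distinct, so their lengths are unbounded. Each is covered by a line in $T_B$. Each is obtained by tightening $f^{tn}(\gamma(b))$, and so is a concatenation of at most $|\gamma(b)|$ leaf segments. Hence $T_B$ contains arbitrarily long leaf segments. Now let $\sigma$ be a subpath of some $f^j(e)$. Since $A(f)$ is positive, every path $f^{j+1}(e')$ contains $\sigma^{\pm1}$. Every sufficiently long leaf segment in $\Gamma$ contains one of the paths $f^{j+1}(e')$. Therefore \emph{every leaf segment in $T$ lies in a translate of $T_B$.}

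Let $D$ be the square of the number of vertices of $T_B/B$. Suppose that $gT_B$ and $hT_B$ share a segment of length $D$. Among its $D+1$ vertices there are two that lie in the same orbit of $gBg^{-1}$ and also in the same orbit of $hBh^{-1}$. Since $F_N$ acts freely, these subgroups intersect nontrivially, and malnormality gives $gB=hB$.

Fix $n\ge1$ with $2^n\ge D$. For each edge $e$ of $T$, the path $\tilde f^n(e)$ is a leaf segment of length at least $D$. So there is exactly one coset $gB$ with $\tilde f^n(e)\subseteq gT_B$. Call it the \emph{color} $c(e)$ of $e$. It does not depend on the orientation of $e$, and
\[
c(he)=\Phi^n(h)\,c(e)\qquad (h\in F_N).
\]
If $\{e,e'\}$ is a lift of a taken turn, then $\tilde f^n(e^{-1}e')$ is a leaf segment. It lies in a single translate of $T_B$, so $c(e)=c(e')$. Since the Whitehead graphs are connected, all edges at any one vertex of $T$ have the same color. Thus $c$ is constant. Its value is a coset of $B$ fixed by $\Phi^n(F_N)=F_N$. This forces $B=F_N$, a contradiction.
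\end{proof}

We turn to primitive elements. Let $X$ be a basis of $F_N$; the elements of $X^{\pm1}$ are \emph{letters}. The \emph{Whitehead graph} $Wh(w)$ of a cyclically reduced word $w$ has the letters as vertices, and an edge $\{u^{-1},u'\}$ whenever the letter $u'$ follows the letter $u$ in $w$, read cyclically.

\begin{lem}[Whitehead~\cite{Wh}; see \cite{HW} for a short proof by folds]\label{lem:Wh}
If $w$ is a cyclically reduced primitive word in a free group of finite rank at least $2$, then $Wh(w)$ is disconnected or has a cut vertex.
\end{lem}

Let $y$ be a letter, and let $Z$ be a set of letters containing neither $y$ nor $y^{-1}$. Write $z$ for the indicator function of $Z$. The formula
\begin{equation}\label{eq:alpha}
\alpha(x)=y^{z(x)}\,x\,y^{-z(x^{-1})}\qquad (x\in X^{\pm1})
\end{equation}
defines an automorphism $\alpha$, whose inverse is obtained by replacing $y$ with $y^{-1}$. Let $W$ be the finite set of these automorphisms. For $m\ge1$ put $s=(4m^2N+1)^m$ and
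\[
P_m=\{\alpha_1^{-1}\cdots\alpha_r^{-1}(x)\ :\ 0\le r<s,\ \ \alpha_i\in W,\ \ x\in X^{\pm1}\}.
\]
This is a computable finite set of primitive elements.

An \emph{$X$-graph} is a finite graph, not necessarily connected, whose oriented edges are labelled by letters so that inverse edges have inverse labels. We discard isolated vertices. Then there are at most $s$ isomorphism types of $X$-graphs with at most $m$ edges. An $X$-graph \emph{carries} $g\ne1$ if some closed path in it spells a word representing a conjugate of $g$. Folding does not change the set of carried elements.

\begin{prop}[after \cite{CG,Di}]\label{prop:list}
If an $X$-graph with at most $m$ edges carries a primitive element, then it carries an element of $P_m$.
\end{prop}

\begin{proof}
For $X$-graphs with at most $m$ edges, write $\Theta\to\Theta'$ if there is $\alpha\in W$ such that $\Theta$ carries $\alpha^{-1}(g)$ whenever $\Theta'$ carries $g$.

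\smallskip
{\bf Claim.} If $\Theta$ carries a cyclically reduced primitive word $w$ of length at least $2$, then there is an arrow $\Theta\to\Theta'$ where $\Theta'$ carries a shorter primitive word.
\smallskip

We first find $y$ and $Z$ as above with the following property:
\begin{itemize}
\item[$(*)$] some edge of $Wh(w)$ has exactly one end in $Z$, and every such edge has $y$ as its other end.
\end{itemize}
For this purpose we may ignore the generators that do not occur in $w$. At least two remain, and $w$ is primitive in the subgroup they generate, so Lemma~\ref{lem:Wh} applies. If $Wh(w)$ is connected, let $y$ be a cut vertex, and let $Z$ be the vertex set of a component of $Wh(w)-y$ that misses $y^{-1}$. If $Wh(w)$ is disconnected, then some component contains a letter $y$ but not $y^{-1}$. Indeed, otherwise consecutive letters of $w$, and hence all letters, would lie in one component. Let $Z$ consist of the vertices of this component other than $y$. In both cases $(*)$ holds. Define $\alpha$ by \eqref{eq:alpha}.

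We may assume that $\Theta$ is folded, so that $w$ itself is spelled by a closed path $\omega$. At each vertex that has no outgoing edge labelled $y$, attach such an edge, ending at a new vertex. The resulting graph $\Theta^+$ carries the same elements as $\Theta$. In it each old vertex $v$ has exactly one outgoing edge $y_v$ labelled $y$. Now move the origin $v$ of every oriented edge with label in $Z$ to the terminal vertex of $y_v$. Then delete the edges that were attached. This gives an $X$-graph $\Theta'$ with as many edges as $\Theta$.

Let $e$ be an edge of $\Theta$ from $v$ to $v'$ with label $x$. In $\Theta'$ it has the same endpoints as the path $y_v^{-z(x)}\,e\,y_{v'}^{z(x^{-1})}$ of $\Theta^+$, and this path spells $\alpha^{-1}(x)$. Hence $\Theta\to\Theta'$.

Conversely, replace each edge $e$ of $\omega$ by $y_v^{z(x)}\,e\,y_{v'}^{-z(x^{-1})}$. This gives a closed path spelling $\alpha(w)$ in the union of $\Theta'$ and the deleted edges. At a vertex $v$ where $\omega$ passes from the letter $u$ to the letter $u'$, we have inserted $y_v^{-z(u^{-1})}y_v^{z(u')}$. If both $u^{-1}$ and $u'$ lie in $Z$, the two inserted edges cancel. If exactly one lies in $Z$, then the other is $y$ by $(*)$, and the single inserted edge cancels the adjacent edge $y_v^{\pm1}$ of $\omega$. These cancellations are disjoint, and the second kind occurs at least once. They remove all the inserted edges and leave a closed path in $\Theta'$ that is shorter than $\omega$ and spells a conjugate of $\alpha(w)$. This proves the Claim.

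Now let $\Theta_0$ be the given graph. The Claim yields a chain $\Theta_0\to\Theta_1\to\dots\to\Theta_r$ in which $\Theta_r$ carries a letter $x$. In a shortest such chain no two graphs are isomorphic, so $r<s$. If $\alpha_1,\dots,\alpha_r$ are the automorphisms belonging to the arrows, then $\Theta_0$ carries $\alpha_1^{-1}\cdots\alpha_r^{-1}(x)\in P_m$.
\end{proof}

\begin{prop}\label{prop:crit}
Let $f:\Gamma\to\Gamma$ be a clean train-track representative of $\phi\in\Out(F_N)$, where $N\ge2$. Let $X$ be the basis of $F_N$ given by the edges outside a maximal tree of $\Gamma$, and let $m=m(f)$. Then $\phi$ is an iwip if and only if no element of $P_m$ is periodic.
\end{prop}

\begin{proof}
A periodic element of $P_m$ is primitive, so it generates a periodic proper free factor.

Conversely, let $B$ be a periodic proper free factor, and let $g$ belong to a basis of $B$. Then $g$ is primitive in $F_N$, and it is periodic by Proposition~\ref{prop:color}. Take $H$ as in Proposition~\ref{prop:glue}, and consider the image of the axis of $g$ in the cover $T/H$ of $\Gamma$. Contract those of its edges that lie over the maximal tree. The result is an $X$-graph with at most $m$ edges. It carries $g$, because $g\in H$. By Proposition~\ref{prop:list} it carries an element of $P_m$. That element is conjugate into $H$, and is therefore periodic.
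\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Run the algorithm of Proposition~\ref{prop:clean}. If it shows that $\phi$ is not an iwip, stop. Otherwise replace $\phi$ by the power for which a clean representative $f$ was found, and compute $C$, $m=m(f)$ and the set $P_m$ of Proposition~\ref{prop:crit}.

For each $g\in P_m$ compute the circuits $\gamma_n=\gamma(\Phi^n(g))$ until, for some $n\ge1$, either $\gamma_n=\gamma_0$ or $|\gamma_n|>2C|\gamma_0|$. One of these must happen, since $\phi$ permutes the circuits and only finitely many have length at most $2C|\gamma_0|$. In the first case $g$ is periodic. In the second case it is not, by Lemma~\ref{lem:legal}. By Proposition~\ref{prop:crit}, $\phi$ is an iwip exactly when the second case occurs for every $g\in P_m$.
\end{proof}

\end{document}
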